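\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{lau*}{Laurent's Theorem}
\theoremstyle{definition}
\newtheorem{defa}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hpsi}{\widehat{\psi}}
\newcommand{\muj}{\mu_{\psi,j}^N}
\newcommand{\hmuj}{\widehat{\mu}_{\psi,j}^N}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of ergodicity for one-dimensional quantum walks}
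\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kumar and Sabri showed that a homogeneous quantum walk of finite range on $\Z$ equidistributes on large cycles exactly when its spectrum is absolutely continuous, and they determined the limiting distributions. We give a short elementary proof of all parts of their one-dimensional theorem. Instead of following branches of Floquet eigenvalues, we count the zeros of a single determinant, which is a trigonometric polynomial. The same determinant settles two of their questions in higher dimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the time-averaged position of a homogeneous quantum walk on a large cycle or discrete torus. The question is whether a localized state ends up evenly spread, and how to read the answer from the spectrum.

Aharonov, Ambainis, Kempe and Vazirani \cite{Aha} obtained exact uniformity on abelian Cayley graphs when all eigenvalues are simple. Degeneracies can destroy exact uniformity, as the Hadamard walk on even cycles shows \cite{Bed}, so one lets the graph grow. For periodic Schr\"odinger operators, McKenzie and Sabri \cite{McKSa} introduced a condition limiting the coincidences between Floquet eigenvalues and deduced ergodicity of eigenvectors. Boutet de Monvel and Sabri \cite{BS} used it for continuous-time walks, and Liu \cite{Liu} related it to the factors of the characteristic polynomial.

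Kumar and Sabri \cite{KS} treated discrete time. Their main theorem \cite[Thm.~1.9]{KS} concerns walks on $\Z$. It shows that absolutely continuous spectrum alone is equivalent to ergodicity for regular observables, and it describes what happens for bounded ones. Our purpose is to derive this theorem from Parseval's identity and the fact that a polynomial has no more roots than its degree.

\subsection{Setting and definitions}
Write $e(t)=\mathrm{e}^{2\pi\mathrm{i}t}$, $\T=\R/\Z$ and $\T_N=(\frac1N\Z)/\Z$, and identify $\LL_N=\{0,\dots,N-1\}$ with $\Z/N\Z$. A \emph{walk} is a unitary operator on $\ell^2(\Z^d,\C^\nu)$ of the form
\[
U=\sum_{p\in\Z^d,\ |p|_\infty\le L}U(p)S_p\,,\qquad (S_p\psi)(x)=\psi(x-p)\,,
\]
where the $U(p)$ are $\nu\times\nu$ matrices. The same formula defines a unitary operator $U_N$ on $\ell^2(\LL_N^d,\C^\nu)$. We use the unnormalized transform $\widehat u(\theta)=\sum_xu(x)e(-x\cdot\theta)$. It turns $U$ and $U_N$ into multiplication by the unitary Floquet matrix $\hU(\theta)=\sum_pU(p)e(-p\cdot\theta)$, on $\T^d$ and $\T_N^d$ respectively.

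Let $\sigma(\theta)$ be the spectrum of $\hU(\theta)$ and $P_\lambda(\theta)$ the orthogonal projection onto $\ker(\hU(\theta)-\lambda)$, which is zero if $\lambda\notin\sigma(\theta)$. A \emph{flat band} is a number lying in every $\sigma(\theta)$. It is known that $U$ has purely absolutely continuous spectrum iff it has no flat band \cite[Thm.~1.3]{Tate}. As in \cite{KS}, the results are stated and proved in terms of flat bands.

An \emph{initial state} is a unit vector $\psi$ with finite support $\Lambda$, independent of $N$. We take $N$ so large that $\Lambda$ embeds in $(\Z/N\Z)^d$, and put
\[
\muj(x)=\lim_{T\to\infty}\frac1T\sum_{k=0}^{T-1}\big|[U_N^k\psi]_j(x)\big|^2\,,\qquad \mu_\psi^N=\sum_{j=1}^\nu\muj\,.
\]
These measures will be described through
\begin{equation}\label{e:g}
g_j(\theta,\varphi)=\sum_\lambda\big[P_\lambda(\theta+\varphi)\hpsi(\theta+\varphi)\big]_j\,\overline{\big[P_\lambda(\theta)\hpsi(\theta)\big]_j}\,,\qquad
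w_j^N=\frac1{N^d}\sum_{\theta\in\T_N^d}g_j(\theta,0)\,.
\end{equation}

\begin{defa}[\cite{KS}]
An \emph{observable} is a sequence of functions $\phi=\phi^{(N)}$ on $\LL_N^d$, and $\langle\phi\rangle=N^{-d}\sum_x\phi(x)$ is its mean. It is \emph{bounded} if $\|\phi^{(N)}\|_\infty\le1$. It is \emph{regular} if $\phi^{(N)}(x)=f(x/N)$ for a continuous $f\in H^s(\T^d)$, $s>d/2$, or if it is the restriction of a function in $\ell^1(\Z^d)$.

\emph{Position} and \emph{full quantum ergodicity} for a class of observables mean that for every initial state and all $\phi,a_1,\dots,a_\nu$ in the class, as $N\to\infty$,
\begin{gather}
\sum_x\phi(x)\mu_\psi^N(x)-\langle\phi\rangle\longrightarrow0\,,\tag{\textbf{PQE}}\label{PQE}\\
\sum_{j=1}^\nu\Big(\sum_xa_j(x)\muj(x)-w_j^N\langle a_j\rangle\Big)\longrightarrow0\,.\tag{\textbf{FQE}}\label{FQE}
\end{gather}
\end{defa}

We will see that $w_j^N$ is the mass of $\muj$. Thus \eqref{FQE} with $a_j=\phi$ gives \eqref{PQE}.

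\begin{defa}
For $\varphi\in\T_N^d$, let
\[
K_N(\varphi)=\#\{\theta\in\T_N^d:\sigma(\theta+\varphi)\cap\sigma(\theta)\ne\emptyset\}\,,\qquad K_N=\max_{\varphi\neq0}K_N(\varphi)\,.
\]
The walk has \emph{No Repeating Graphs} if
\begin{equation}\label{NRG}
K_N/N^d\longrightarrow0\,.\tag{\textbf{NRG}}
\end{equation}
We call $\varphi\in\T^d$ a \emph{resonance} if $\sigma(\theta+\varphi)\cap\sigma(\theta)\neq\emptyset$ for all $\theta\in\T^d$. The set of resonances is denoted by $\cR$, and the set of rational ones by $\cR_\Q$. Both contain $0$.
\end{defa}

In \cite{KS} the eigenvalues are labelled $E_1(\theta),\dots,E_\nu(\theta)$, and the solutions of $E_s(\theta+\varphi)=E_w(\theta)$ are counted for each pair $(s,w)$. The largest of these counts lies between $K_N(\varphi)/\nu^2$ and $K_N(\varphi)$, so the two conventions give equivalent statements.

\subsection{A guiding example}\label{sec:exa}
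Take $d=\nu=1$, $U=S_2$ and $\psi=\delta_0$. Then $\hU(\theta)=e(-2\theta)$ and $\cR=\{0,\frac12\}$. We have $\mu_\psi^N(x)=\frac1N$ for odd $N$, and $\mu_\psi^N(x)=\frac1N(1+e(x/2))$ for even $N$. So the frequencies present in $\mu_\psi^N$ are the resonances that lie in $\T_N$. The bounded observable $(-1)^x$ detects the frequency $\frac12$ and violates \eqref{PQE}. An observable $f(x/N)$ only sees frequencies near $0$ in the limit, and misses it. We will show that this picture is asymptotically correct for every walk on $\Z$ without flat bands.

\subsection{Main results}
We begin with a criterion which contains \cite[Thms.~1.3 and~1.7]{KS}.

\begin{thm}\label{thm:cri}
Let $U$ be a walk on $\Z^d$. If $0$ is an isolated point of $\cR_\Q$, then \eqref{FQE} holds for regular observables. This is the case under \eqref{NRG}.
\end{thm}

For a walk on $\Z$ without flat bands, $\cR$ is finite (Lemma~\ref{lem:fin}). We then let $M$ be the least positive integer with $\cR_\Q\subset\T_M$. The next statement is \cite[Thm.~1.9]{KS}, with the same numbering. Points (4) and (6) are only summarized there, so we spell out their content, which is \cite[Thms.~3.5, 4.2, 4.10 and Props.~4.6, 4.8]{KS}.

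\begin{thm}[Kumar--Sabri]\label{thm:main}
Let $U$ be a walk on $\Z$.
\begin{enumerate}[\rm(1)]
\item \eqref{NRG} implies \eqref{FQE} for bounded observables.
\item Without flat bands, both \eqref{NRG} and \eqref{FQE} for bounded observables hold along the integers $N$ coprime to $M$.
\item \eqref{NRG} fails iff $\limsup_NK_N=\infty$, iff $\cR_\Q\neq\{0\}$.
\item Without flat bands, \eqref{PQE} may fail for bounded observables. However, with $q=\gcd(N,M)$,
\begin{equation}\label{e:prof}
\sum_{x\in\LL_N}\Big|\muj(x)-\frac{h_{q,j}(x)}N\Big|\longrightarrow0\,,\qquad h_{q,j}(x)=\sum_{\varphi\in\T_q}e(\varphi x)\int_\T g_j(\theta,\varphi)\,\dd\theta\,.
\end{equation}
In particular, let $\langle\phi\rangle_{B_u}$ be the mean of $\phi$ on $B_u=\{x\in\LL_N:x\equiv u\bmod M\}$. For bounded $\phi$, along $N\equiv k\bmod M$,
\begin{equation}\label{e:sub}
\sum_x\phi(x)\mu_\psi^N(x)-\sum_{u=0}^{M-1}c_u^{(k)}\langle\phi\rangle_{B_u}\longrightarrow0\,,\qquad c_u^{(k)}=\frac1M\sum_{j=1}^\nu h_{\gcd(k,M),j}(u)\,.
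\end{equation}
\item Absence of flat bands is equivalent to \eqref{PQE} for regular observables, and also to \eqref{FQE} for regular observables.
\item Let $\alpha,\beta\ge1$ be integers and let $C$ be a $2\times2$ unitary matrix. The coined walk $U=\diag(S_{-\alpha},S_\beta)\,C$ behaves as in Table~\ref{tab}. The first two rows also describe the split-step walk
\[
U=\diag(S_\alpha,1)\,C\,\diag(1,S_{-\beta})\,C\,,\qquad C=\begin{pmatrix}-t&r\\r&t\end{pmatrix},
\]
where $r,t\in\R\setminus\{0\}$ and $r^2+t^2=1$.
\item None of the following implications can be reversed:
\[
\eqref{NRG}\Rightarrow\text{bounded }\eqref{FQE}\Rightarrow\text{bounded }\eqref{PQE}\Rightarrow\text{regular }\eqref{PQE}\,.
\]
\end{enumerate}
\end{thm}

\begin{table}[ht]
\small
\begin{tabular}{lll}
Coin&Steps&Behaviour\\
\hline
no zero entry&$\gcd(\alpha,\beta)=1$&\eqref{NRG}\\
&otherwise&regular but not bounded \eqref{PQE}\\
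\hline
diagonal&$\alpha=\beta=1$&\eqref{NRG}\\
&otherwise&regular but not bounded \eqref{PQE}\\
\hline
anti-diagonal&$\alpha=\beta$&flat bands\\
&$|\alpha-\beta|=1$&\eqref{NRG}\\
&$|\alpha-\beta|=2$, $\beta$ odd&bounded \eqref{PQE}, not bounded \eqref{FQE}\\
&otherwise&regular but not bounded \eqref{PQE}\\
\hline
\end{tabular}
\medskip
\caption{Two-state coined walks.}\label{tab}
\end{table}

As a by-product, we answer the first two open questions of \cite[\S\,1.4]{KS}. The following result is not used for Theorem~\ref{thm:main}, and its second half relies on a theorem of Laurent.

\begin{thm}\label{thm:high}
For a walk on $\Z^d$, \eqref{NRG} holds iff the set $\{\theta\in\T^d:\sigma(\theta+\varphi)\cap\sigma(\theta)\ne\emptyset\}$ has measure zero for every rational $\varphi\neq0$ in $\T^d$. In that case
\[
\sum_{x\in\LL_N^d}\big|\muj(x)-N^{-d}w_j^N\big|=O(N^{-1/2})\,,
\]
so \eqref{FQE} holds for bounded observables.
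\end{thm}

\subsection{Relation to earlier proofs}
The only earlier proof of Theorem~\ref{thm:main} that we know is the original one. It sets up a phase space calculus, chooses globally analytic eigenvalue branches, and studies their periods by the Arzel\`a--Ascoli and Hurwitz theorems \cite[Lemmas~3.3 and~3.4]{KS}. It then computes all semiclassical measures and obtains the equivalence (5) from them.

Here no eigenvalue is followed as $\theta$ varies. The two technical lemmas are replaced by a degree bound (Lemma~\ref{lem:count}) and by looking at the single point $\theta=0$ (Lemma~\ref{lem:fin}). The equivalence (5) then follows directly, without (4).

Several ingredients are borrowed. The reduction to counting coincidences by Fourier expansion comes from \cite{McKSa,BS,KS}. The algebraic view of \eqref{NRG} appears in \cite[\S\,5]{McKSa} and \cite{Liu}. In particular, Liu showed for Hermitian matrices that the coincidence set of a given shift is everything or a null set, according to whether two characteristic polynomials share a factor \cite[Thm.~1.1 and Rem.~1]{Liu}. Our determinant is the classical resultant of these polynomials, and what it adds is a count which is uniform in the shift. From \cite{KS} we also keep the splitting of frequencies and the Cauchy--Schwarz step in \eqref{e:tv}, the comparison of traces in Lemma~\ref{lem:two}, and the counterexamples. The existence of finitely supported eigenvectors for flat bands is well known, see e.g.\ \cite{SY}.

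\subsection{Plan of the paper}
Section~\ref{sec:cri} proves Theorem~\ref{thm:cri}. Points (1)--(5) of Theorem~\ref{thm:main} are proved in Section~\ref{sec:1d}, and points (6)--(7) in Section~\ref{sec:two}. Section~\ref{sec:high} proves Theorem~\ref{thm:high}.

\section{Resonances and the general criterion}\label{sec:cri}

\subsection{Step 1. The Fourier coefficients of the time average}

\begin{lem}\label{lem:fou}
The limit defining $\muj$ exists, and for $\varphi\in\T_N^d$,
\[
\hmuj(\varphi)=\frac1{N^d}\sum_{\theta\in\T_N^d}g_j(\theta,\varphi)\,,\qquad |\hmuj(\varphi)|\le|\Lambda|\,\frac{K_N(\varphi)}{N^d}\,.
\]
In particular, $\muj$ has mass $w_j^N$.
\end{lem}
\begin{proof}
Let $u=[U_N^k\psi]_j$. By Parseval's identity,
\[
\sum_x|u(x)|^2e(-x\cdot\varphi)=\frac1{N^d}\sum_{\theta\in\T_N^d}\widehat u(\theta+\varphi)\overline{\widehat u(\theta)}\,,\qquad\text{where}\quad\widehat u(\theta)=\sum_\lambda\lambda^k\big[P_\lambda(\theta)\hpsi(\theta)\big]_j\,.
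\]
For $|\lambda|=|\lambda'|=1$, the Ces\`aro means of $(\lambda\overline{\lambda'})^k$ tend to $1$ if $\lambda=\lambda'$ and to $0$ otherwise. This gives the limit and the formula. Next, $g_j(\theta,\varphi)=0$ unless $\sigma(\theta+\varphi)$ meets $\sigma(\theta)$. Finally, $|g_j(\theta,\varphi)|\le\|\hpsi(\theta+\varphi)\|\,\|\hpsi(\theta)\|\le|\Lambda|$ by Cauchy--Schwarz.
\end{proof}

\subsection{Step 2. A determinant counts the coincidences}
Put $D=2L\nu^2$.

\begin{lem}\label{lem:count}
Let $\varphi\in\T_N^d$. Then $K_N(\varphi)=N^d$ if $\varphi\in\cR$, and $K_N(\varphi)\le dDN^{d-1}$ otherwise.
\end{lem}
\begin{proof}
The first case is the definition of $\cR$. For the second, consider
\begin{equation}\label{e:Delta}
\Delta(\theta,\varphi)=\det\big(\hU(\theta+\varphi)\otimes I-I\otimes\hU(\theta)\big)\,.
\end{equation}
Tensor products of eigenvectors diagonalize this matrix, with eigenvalues $\lambda-\lambda'$, where $\lambda\in\sigma(\theta+\varphi)$ and $\lambda'\in\sigma(\theta)$. So $\Delta(\theta,\varphi)=0$ iff the two spectra meet.

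The matrix has size $\nu^2$. Hence $\Delta(\cdot,\varphi)$ is a trigonometric polynomial of degree at most $L\nu^2$ in each variable, and it is nonzero if $\varphi\notin\cR$. For $d=1$ it therefore has at most $D$ zeros. For $d>1$ we use the usual Schwartz--Zippel induction. Expand in the last variable and pick a nonzero coefficient. It vanishes at no more than $(d-1)DN^{d-2}$ points of $\T_N^{d-1}$, and above every other point there are at most $D$ zeros. This gives at most $dDN^{d-1}$ zeros in $\T_N^d$.
\end{proof}

A rational point belongs to $\T_N^d$ for infinitely many $N$. The lemma thus gives
\begin{equation}\label{e:equiv}
\eqref{NRG}\iff\cR_\Q=\{0\}\iff K_N=O(N^{d-1})\,.
\end{equation}

\subsection{Step 3. Regular observables only see low frequencies}

\begin{proof}[Proof of Theorem~\ref{thm:cri}]
We argue as in Weyl's equidistribution criterion. Fix $j$ and let $\rho^N=\muj-N^{-d}w_j^N$. Then $\sum_x\rho^N(x)=0$ and $\|\rho^N\|_1\le2$. For fixed $m\in\Z^d\setminus\{0\}$ and large $N$, the point $m/N$ is not a resonance, by hypothesis. Lemmas~\ref{lem:fou} and~\ref{lem:count} give
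\[
\sum_xe(-m\cdot x/N)\rho^N(x)=\hmuj(m/N)=O(1/N)\,.
\]
So $\sum_xf(x/N)\rho^N(x)\to0$ for trigonometric polynomials $f$, and by uniform approximation for all continuous $f$.

Now let $\phi\in\ell^1(\Z^d)$ and $\varepsilon>0$. Choose a continuous $f\ge0$ on $\T^d$ which equals $\|\phi\|_\infty$ near $0$ and has $\int f\le\varepsilon$. For large $N$ we have $|\phi(x)|\le\varepsilon+f(x/N)$ on $\LL_N^d$, so the previous case gives $\limsup_N\sum_x|\phi(x)|\muj(x)\le2\varepsilon$. Thus $\sum_x\phi(x)\muj(x)\to0$, and clearly $\langle\phi\rangle\to0$.

This proves \eqref{FQE}. The last assertion of the theorem follows from \eqref{e:equiv}.
\end{proof}

\section{Walks in dimension one}\label{sec:1d}

In this section $d=1$, and we prove points (1)--(5) of Theorem~\ref{thm:main}.

\subsection{Flat bands and regular observables}

\begin{lem}\label{lem:fin}
If $U$ has a flat band, then $\cR=\T$. Otherwise $\cR$ is finite.
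\end{lem}
\begin{proof}
The first claim is clear. If $\varphi\in\cR$, then $\sigma(\varphi)$ meets $\sigma(0)$. So $\varphi$ is a zero of one of the finitely many trigonometric polynomials $\det(\hU(\cdot)-\lambda)$, $\lambda\in\sigma(0)$. Without flat bands, none of them vanishes identically.
\end{proof}

\begin{proof}[Proof of \textup{(5)}]
Without flat bands, $\cR$ is finite, so Theorem~\ref{thm:cri} gives \eqref{FQE}, hence \eqref{PQE}, for regular observables.

If $\lambda$ is a flat band, then $\hU-\lambda$ is a singular matrix over the field of rational functions of $z=e(-\theta)$. Take a nonzero vector in its kernel and clear denominators. The result is $\hpsi$ for some $\psi$ with finite support $\Lambda\subset\Z_{\ge0}$, which we normalize. Then $U_N\psi=\lambda\psi$, so $\mu_\psi^N(\Lambda)=1$, whereas $\langle\mathbf 1_\Lambda\rangle\to0$. The regular observable $\mathbf 1_\Lambda$ violates \eqref{PQE}.
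\end{proof}

\subsection{Bounded observables}

\begin{proof}[Proof of \textup{(1)--(3)}]
Point (3) is \eqref{e:equiv} for $d=1$.

Suppose there are no flat bands, and let $q=\gcd(N,M)$. The resonances in $\T_N$ lie in $\T_N\cap\T_M=\T_q$. Keep only these frequencies of $\muj$, by setting
\[
h_j^N(x)=\sum_{\varphi\in\T_q}\hmuj(\varphi)e(\varphi x)\,.
\]
Every other Fourier coefficient has modulus at most $D|\Lambda|/N$, by Lemmas~\ref{lem:fou} and~\ref{lem:count}. Cauchy--Schwarz and Parseval yield
\begin{equation}\label{e:tv}
\sum_{x\in\LL_N}\Big|\muj(x)-\frac{h_j^N(x)}N\Big|\le\Big(\sum_{\varphi\in\T_N\setminus\T_q}|\hmuj(\varphi)|^2\Big)^{1/2}\le\frac{D|\Lambda|}{\sqrt N}\,.
\end{equation}
If $q=1$, then $K_N\le D$ and $h_j^N\equiv w_j^N$. This proves (2), even for observables with sup norm $o(\sqrt N)$. Under \eqref{NRG} we have $\cR_\Q=\{0\}$, so there are no flat bands and $M=1$. Thus (1) is a case of (2).
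\end{proof}

\subsection{The limiting profiles}

\begin{proof}[Proof of \textup{(4)}]
A failure of \eqref{PQE} was given in \S\,\ref{sec:exa}. By Lemma~\ref{lem:fou}, the coefficients of $h_j^N$ are Riemann sums for those of $h_{q,j}$, and only the finitely many $\varphi\in\T_M$ occur. So \eqref{e:prof} follows from \eqref{e:tv} once we know that the bounded function $g_j(\cdot,\varphi)$ is continuous outside a finite set.

Equip the $\nu\times\nu$ matrices with the Hilbert--Schmidt inner product, and consider the operator $A(\theta):X\mapsto\hU(\theta+\varphi)X-X\hU(\theta)$. The maps $X\mapsto P_\lambda(\theta+\varphi)XP_{\lambda'}(\theta)$ are orthogonal projections which sum to the identity, and $A(\theta)$ acts on their ranges as $\lambda-\lambda'$. Hence $g_j(\theta,\varphi)$ is the $(j,j)$ entry of the orthogonal projection of $\hpsi(\theta+\varphi)\hpsi(\theta)^*$ onto $\ker A(\theta)$. The minors of $A$ are trigonometric polynomials, so its rank is constant outside a finite set. Where the rank is constant, the projection onto the kernel is continuous. This proves \eqref{e:prof}.

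For \eqref{e:sub}, test \eqref{e:prof} against $\phi$ and sum over $j$, noting that $h_{q,j}$ is constant on each $B_u$ and that $|B_u|/N\to1/M$.
\end{proof}

\begin{rem}
Our $M$ and $c_u^{(k)}$ are those of \cite[Thm.~3.5]{KS}. Indeed, with the analytic branches used there, each difference $E_s(\cdot+\varphi)-E_w$ vanishes identically or on a discrete set. So $\varphi\in\cR$ iff one of them vanishes identically, and only such pairs contribute to $\int g_j$. Expanding $\hpsi$ in the complex conjugate of $c_u^{(k)}$ then gives the formula of \cite{KS}. The number $c_u^{(k)}$ is real, because $\overline{g_j(\theta,\varphi)}=g_j(\theta+\varphi,-\varphi)$.
\end{rem}

\section{Two-state walks on the line}\label{sec:two}

It remains to prove (6) and (7), which amounts to locating $\cR$. By a \emph{monomial} we mean a function $c\,e(m\theta)$ with $|c|=1$ and $m\in\Z$. A trigonometric polynomial $f$ with $|f|\equiv1$ is a monomial, since otherwise its two extreme terms would produce a nonconstant term in $|f|^2$. For all the walks in (6), $\det\hU$ is a monomial.

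\begin{lem}\label{lem:two}
Let $\nu=2$. Suppose $\det\hU$ is a monomial and $\tau=\tr\hU$ is not a sum of two monomials. Then every resonance is a period of $\tau$.
\end{lem}
\begin{proof}
Let $\varphi\in\cR$. We have $\det\hU(\theta+\varphi)=\omega\det\hU(\theta)$ for a constant $\omega$. For each $\theta$ the two matrices share an eigenvalue, so we may list the eigenvalues of $\hU(\theta)$ as $\lambda(\theta),\lambda'(\theta)$ and those of $\hU(\theta+\varphi)$ as $\lambda(\theta),\omega\lambda'(\theta)$. Thus
\[
\tau(\theta+\varphi)-\tau(\theta)=(\omega-1)\lambda'(\theta)\,.
\]
If $\omega\ne1$, then $\lambda'$ is a trigonometric polynomial of modulus one. So $\lambda'$ and $\lambda=\det\hU/\lambda'$ are monomials with sum $\tau$, which is excluded. Hence $\omega=1$ and $\varphi$ is a period of $\tau$.
\end{proof}

\begin{proof}[Proof of \textup{(6)}]
We know that regular \eqref{PQE} holds when $\cR$ is finite, and that \eqref{NRG} holds when $\cR=\{0\}$. On the other hand, suppose some orbit $(U^k\psi)_{k\ge0}$ misses a residue class modulo $n$. Then the indicator of that class violates bounded \eqref{PQE} along the multiples $N$ of $n$. Write $C=(c_{ij})$. By unitarity, a coin with a zero entry is diagonal or anti-diagonal.

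\smallskip
\noindent\textbf{Case I: no zero entry, or split-step.} The traces are respectively
\[
c_{11}e(\alpha\theta)+c_{22}e(-\beta\theta)\qquad\text{and}\qquad t^2e(-\alpha\theta)+t^2e(\beta\theta)+r^2+r^2e((\beta-\alpha)\theta)\,.
\]
Neither is a sum of two monomials: in the first $0<|c_{ii}|<1$, and the second has at least three frequencies. Lemma~\ref{lem:two} shows that $\alpha\varphi=\beta\varphi=0$ in $\T$ for every $\varphi\in\cR$. So $\cR\subset\T_n$, where $n=\gcd(\alpha,\beta)$. If $n>1$, a walk started at $0$ stays in $n\Z$ and misses a class.

\smallskip
\noindent\textbf{Case II: diagonal coin.} The eigenvalues are $c_{11}e(\alpha\theta)$ and $c_{22}e(-\beta\theta)$. A translate of one agrees with the other at only finitely many points, so $\cR=\T_\alpha\cup\T_\beta$. The states $\binom{\delta_0}0$ and $\binom0{\delta_0}$ stay in $\alpha\Z$ and $\beta\Z$ respectively. One of them misses a class unless $\alpha=\beta=1$.

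\smallskip
\noindent\textbf{Case III: anti-diagonal coin.} Let $n=|\alpha-\beta|$. The eigenvalues are the two square roots of $c_{12}c_{21}e((\alpha-\beta)\theta)$. They are flat if $n=0$, and otherwise $\cR=\T_n$. The orbit of $\psi=\binom{\delta_0}0$ has spin $1$ and lies in $n\Z$ at even times. It has spin $2$ and lies in $\beta+n\Z$ at odd times. It therefore misses a class if $n\ge3$, or if $n=2$ and $\beta$ is even.

Finally, let $n=2$ with $\alpha,\beta$ odd, so that $M=2$. For the same $\psi$ and even $N$, the measure $\mu_{\psi,1}^N$ has mass $\frac12$ and vanishes on odd sites, so bounded \eqref{FQE} fails. Now let $\psi$ be arbitrary. By \eqref{e:tv} summed over $j$, bounded \eqref{PQE} holds provided $\sum_x(-1)^x\mu_\psi^N(x)=0$ for even $N$. This is true because all steps are odd, so that $\sum_x(-1)^x\|(U_N^k\psi)(x)\|^2$ changes sign each time $k$ increases by one.
\end{proof}

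\begin{proof}[Proof of \textup{(7)}]
Table~\ref{tab} deals with the last two implications. For the first, take $U=\diag(S_{-1},-S_{-1})$, as in \cite{KS}. Its eigenvalues are $\pm e(\theta)$, so $\frac12\in\cR$ and \eqref{NRG} fails. But $|[U_N^k\psi]_j(x)|=|\psi_j(x+k)|$, so $\muj$ is constant, equal to $w_j^N/N$. Hence \eqref{FQE} holds for all observables.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Conclusion: condition (NRG) in higher dimension}\label{sec:high}

For $d>1$, Lemma~\ref{lem:count} bounds each nonresonant Fourier coefficient by $O(1/N)$, but there are too many of them for \eqref{e:tv}. We need to count the zeros of $\Delta$ in both variables together. We use the following result of \cite{Lau}, see also \cite[Thm.~1]{Hir}, which we state on the compact torus. A subtorus is a closed connected subgroup. Related facts about roots of unity were used in \cite{XZZ} to bound eigenvalue multiplicities on discrete tori.

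\begin{lau*}
Let $Q$ be a trigonometric polynomial on $\T^n$ with complex coefficients. The rational zeros of $Q$ are covered by finitely many cosets of subtori, on each of which $Q$ vanishes identically.
\end{lau*}

A coset of a $k$-dimensional subtorus $H$ contains at most $N^k$ points of $\T_N^n$, since their differences are $N$-torsion points of $H\cong\T^k$.

\begin{proof}[Proof of Theorem~\ref{thm:high}]
The set in the statement is the zero set of the trigonometric polynomial $\Delta(\cdot,\varphi)$. It has measure zero iff $\varphi\notin\cR$, so the equivalence follows from \eqref{e:equiv}.

Assume \eqref{NRG} and apply Laurent's theorem to $\Delta$ on $\T^d\times\T^d$. Call one of the resulting cosets $Y$ \emph{dominant} if $(\theta,\varphi)\mapsto\theta$ maps it onto $\T^d$.

We claim that a dominant coset has dimension at most $d$. Otherwise the homomorphism $(\theta,\varphi)\mapsto\theta+\varphi$ kills a circle in the underlying subtorus. So there is $v\in\Z^d\setminus\{0\}$ such that $Y$ is invariant under translation by $(tv,-tv)$ for all $t\in\T$. Given $\theta$, choose $\varphi$ with $(\theta,\varphi)\in Y$. Then $\sigma(\theta+tv)$ meets $\sigma(\theta+\varphi)$ for every $t$. One of the finitely many trigonometric polynomials $t\mapsto\det(\hU(\theta+tv)-\lambda)$, $\lambda\in\sigma(\theta+\varphi)$, must then vanish identically. This $\lambda$ belongs to $\sigma(\theta+tv)\cap\sigma(\theta)$ for every $t$. As $\theta$ was arbitrary, $tv\in\cR$ for all $t$, contradicting $\cR_\Q=\{0\}$.

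Let $Z\subset\T^d$ be the union of the projections of the non-dominant cosets. These projections are cosets of proper subtori, so $\#(Z\cap\T_N^d)=O(N^{d-1})$. Define $\psi'$ on $\LL_N^d$ by $\widehat{\psi'}=\hpsi\,\mathbf 1_{\T_N^d\setminus Z}$. By Parseval, $\|\psi'\|\le1$ and $\|\psi-\psi'\|^2=O(1/N)$. By unitarity and Cauchy--Schwarz,
\[
\|\muj-\mu_{\psi',j}^N\|_1\le2\|\psi-\psi'\|=O(N^{-1/2})\,.
\]
It therefore suffices to show that $\mu_{\psi',j}^N$ is within $O(N^{-1/2})$ of its mean in $\ell^1$.

Let $K_N'(\varphi)$ be the number of zeros of $\Delta(\cdot,\varphi)$ in $\T_N^d\setminus Z$. The proof of Lemma~\ref{lem:fou} gives $|\widehat\mu_{\psi',j}^N(\varphi)|\le|\Lambda|N^{-d}K_N'(\varphi)$. Every pair $(\theta,\varphi)$ counted here lies in a dominant coset, so $\sum_{\varphi\in\T_N^d}K_N'(\varphi)=O(N^d)$ by the claim. Arguing as in \eqref{e:tv} and using $K_N=O(N^{d-1})$, we get
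\[
\big\|\mu_{\psi',j}^N-\langle\mu_{\psi',j}^N\rangle\big\|_1^2\le\sum_{\varphi\ne0}|\widehat\mu_{\psi',j}^N(\varphi)|^2\le\frac{|\Lambda|^2K_N}{N^{2d}}\sum_\varphi K_N'(\varphi)=O(1/N)\,.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aha} D.~Aharonov, A.~Ambainis, J.~Kempe and U.~Vazirani, \emph{Quantum walks on graphs}, Proc. 33rd ACM STOC (2001), 50--59. arXiv:quant-ph/0012090.

\bibitem{Bed} M.~Bednarska, A.~Grudka, P.~Kurzy\'nski, T.~{\L}uczak and A.~W\'ojcik, \emph{Quantum walks on cycles}, Phys. Lett. A \textbf{317} (2003), 21--25. arXiv:quant-ph/0304113.

\bibitem{BS} A.~Boutet de Monvel and M.~Sabri, \emph{Ergodic theorems for continuous-time quantum walks on crystal lattices and the torus}, arXiv:2312.04492.

\bibitem{Hir} E.~Hironaka, \emph{Torsion points on an algebraic subset of an affine torus}, arXiv:alg-geom/9607014.

\bibitem{KS} K.~Kumar and M.~Sabri, \emph{Ergodicity in discrete-time quantum walks}, arXiv:2603.16837.

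\bibitem{Lau} M.~Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent. Math. \textbf{78} (1984), 299--327.

\bibitem{Liu} W.~Liu, \emph{Bloch varieties and quantum ergodicity for periodic graph operators}, arXiv:2210.10532.

\bibitem{McKSa} T.~McKenzie and M.~Sabri, \emph{Quantum ergodicity for periodic graphs}, Comm. Math. Phys. \textbf{403} (2023). arXiv:2208.12685.

\bibitem{SY} M.~Sabri and P.~Youssef, \emph{Flat bands of periodic graphs}, arXiv:2304.06465.

\bibitem{Tate} T.~Tate, \emph{Eigenvalues, absolute continuity and localizations for periodic unitary transition operators}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{22} (2019). arXiv:1411.4215.

\bibitem{XZZ} B.~Xie, Y.~Zhao and Y.~Zhao, \emph{On the multiplicity of the eigenvalues of discrete tori}, arXiv:2411.18874.

\end{thebibliography}

\end{document}
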